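\documentclass[numreferences]{kluwer}

\usepackage{amssymb}

\begin{document}

\begin{opening}

\title{\bf Combinatorial coherent states via \\ complete Bernstein functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the coherent states built on the generalized Bell numbers
$B_{r,s}(n+p)$ of boson normal ordering. We prove that for every $r\geq2$
the ratio $B_{r,1}(n+1)/B_{r,1}(n)$ is a complete Bernstein function of $n$.
The known resolution of unity then extends to a two-parameter family of
states, which includes the dual states. We show that the photon statistics
is a mixture of Poisson distributions exactly when $s=1$, $r\geq2$ and
$p\geq1$. We also find all $r,s,p$ for which the states are super-Poissonian
and squeezed at every amplitude, obtain bounds uniform in the amplitude, and
prove that each of the two crossovers seen numerically for $p=0$ occurs
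exactly once.
\end{abstract}

\runningtitle{Combinatorial coherent states via complete Bernstein functions}

\classification{Mathematical Subject Classifications (2020)}{81R30, 11B73, 44A60.}

\end{opening}

Nonlinear coherent states (CS) are among the most widely used extensions of
the standard CS of quantum optics.

They are the eigenstates of a deformed annihilation operator $af(N)$, where
$[a,a^\dag]=1$ and $N=a^\dag a$ \cite{Manko,Vogel}. With $[n]=nf^2(n)$,
$\rho(n)=[1][2]\cdots[n]$ and $\rho(0)=1$ they read
\begin{eqnarray}\label{CS}
|z\rangle=\mathcal{N}^{-1/2}(x)\sum_{n=0}^\infty
\frac{z^n}{\sqrt{\rho(n)}}|n\rangle,\qquad
\mathcal{N}(x)=\sum_{n=0}^\infty\frac{x^n}{\rho(n)},
\end{eqnarray}
where $x=|z|^2$ throughout. The standard states $|z\rangle_c$ have
$\rho(n)=n!$. The family (\ref{CS}) resolves unity, with weight
$\mathcal{N}(x)W(x)/\pi$, when $W\geq0$ solves the Stieltjes moment problem
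\cite{KPS}
\begin{eqnarray}\label{Mom}
\int_0^\infty x^nW(x)\,dx=\rho(n),\qquad n=0,1,\ldots
\end{eqnarray}

Boson normal ordering supplies sequences for which this problem is solvable.
For integers $r\geq s\geq1$ put $d=r-s$ and write
\begin{eqnarray}\label{NO}
[(a^\dag)^ra^s]^n=(a^\dag)^{nd}\sum_kS_{r,s}(n,k)(a^\dag)^ka^k .
\end{eqnarray}
The generalized Bell numbers are $B_{r,s}(n)=\sum_kS_{r,s}(n,k)$. In
particular $B_{r,s}(0)=B_{r,s}(1)=1$ and $B_{r,1}(2)=r+1$. If we represent
$a^\dag,a$ by $y,\partial_y$, apply Eq.(\ref{NO}) to $e^y$ and set $y=1$, we
get the Dobi\'nski-type relation \cite{AoC}
\begin{eqnarray}\label{Dob}
B_{r,s}(n)=\frac1e\sum_{k=0}^\infty\frac1{k!}
\prod_{j=0}^{n-1}(k+jd)^{\underline s},
\end{eqnarray}
where $y^{\underline s}=y(y-1)\cdots(y-s+1)$. These numbers are moments of
positive measures \cite{AoC,PS}. We shall consider the states (\ref{CS}) with
\begin{eqnarray}\label{rho}
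\rho(n)=\frac{B_{r,s}(n+p)}{B_{r,s}(p)},\qquad p=0,1,2,\ldots
\end{eqnarray}
(For $p=0$ the value $B_{r,s}(0)=1$ puts an atom at the origin in
Eq.(\ref{Mom}).) The single term $k=s+\lceil n/\ln n\rceil$ of
Eq.(\ref{Dob}) gives
\begin{eqnarray}\label{growth}
\ln\rho(n)\geq(s-o(1))\,n\ln n ,
\end{eqnarray}
so $\mathcal{N}$ is an entire function of order at most $1/s$.

For $s=1$ these states were introduced by Blasiak, Penson and Solomon
\cite{BPS}, see also \cite{Thesis}. Those authors obtained the weight $W$.
Their plots, for $r\leq4$ and a bounded range of $x$, show super-Poissonian
statistics and squeezing when $p=1$, and crossovers when $p=0$. They left the
study of the crossovers, and the case $s\geq2$, for later work. We know of no
subsequent proof of these observations. For $r=1$ they can be deduced, as we
shall see, from the log-concavity theorem of Bender and Canfield
\cite{BC,AKK}. For $r\geq2$ that theorem does not apply, since it would
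require a sequence beginning $1,1,r$ to be log-concave. Recent work on
Bell-type sequences has dealt with deformed normal ordering \cite{Kim} and
with Hankel positivity of the sequences themselves \cite{Zhu}. Photon
statistics depends instead on their reciprocals.

In this work we establish an analytic property of $B_{r,1}(n)$, statement (A)
below, which controls the reciprocals and all real powers. It gives new
resolutions of unity, statement (B). It also leads to a classification over
all $r,s,p$, first of the full counting distribution, statement (C), and then
of the Mandel parameter and squeezing, statement (D).

Recall that a positive function on $(0,\infty)$ is a {\em complete Bernstein
function} if it extends holomorphically to $\mathbb{C}\setminus(-\infty,0]$
with nonnegative imaginary part in the upper half-plane. Its derivative is
then completely monotone, so the function is nondecreasing and concave, see
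Theorem 6.2 of \cite{SSV}. Our central result is the following.

\medskip\noindent
(A) {\em Let $r\geq2$ and $d=r-1$. There is a function $R(y)$, holomorphic in
$\mathbb{C}\setminus(-\infty,-1/d]$, positive for $y>-1/d$, and with
${\rm Im}\,R(y)>0$ for ${\rm Im}\,y>0$, such that for $n=1,2,\ldots$}
\begin{eqnarray}\label{Phi}
\frac{B_{r,1}(n+1)}{B_{r,1}(n)}=\Phi(n),\qquad \Phi(y)=yd+1+R(y).
\end{eqnarray}
{\em In particular $R$ and $\Phi$ are complete Bernstein functions.}
\medskip

To prove it we introduce, for $b=1,2,\ldots$ and
$\nu\in\mathbb{C}\setminus(-\infty,-b/d]$,
\begin{eqnarray}\label{u}
g_b(\nu)=\frac{\Gamma(\nu+b/d)}{\Gamma(b/d)},\qquad
u_b(\lambda;\nu)=\sum_{k=0}^\infty\frac{\lambda^k}{k!}\,g_{b+k}(\nu).
\end{eqnarray}
We have $g_b(\nu)\sim(b/d)^\nu$ as $b\to\infty$, locally uniformly in $\nu$.
Hence $u_b$ is entire in $\lambda$ and holomorphic in $\nu$. For fixed $\nu$
and bounded $\lambda$ it grows at most polynomially in $b$. Clearly
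$\partial_\lambda u_b=u_{b+1}$. The functional equation of $\Gamma$ gives
$d\,g_b(\nu+1)=(\nu d+b)g_b(\nu)=b\,g_{b+d}(\nu)$. Replacing $b$ by $b+k$ and
summing, we find
\begin{eqnarray}\label{rec}
d\,u_b(\lambda;\nu+1)=(\nu d+b)u_b+\lambda u_{b+1}
=b\,u_{b+d}+\lambda u_{b+d+1},
\end{eqnarray}
where the omitted arguments are $(\lambda;\nu)$. The shift $k\to k+1$ in
Eq.(\ref{Dob}) shows that $B_{r,1}(n+1)=e^{-1}d^{\,n}u_r(1;n)$. The first
equality in Eq.(\ref{rec}) therefore yields Eq.(\ref{Phi}) with
\begin{eqnarray}\label{R}
R(y)=\frac{u_{r+1}(1;y-1)}{u_r(1;y-1)},
\end{eqnarray}
which is positive for $y>-1/d$.

Now fix $\nu$ with ${\rm Im}\,\nu>0$ and define
\begin{eqnarray}
w_{b,h}(\lambda)={\rm Im}\left(u_{b+h}\,\overline{u_b}\right),
\qquad \lambda\geq0,
\end{eqnarray}
so that $w_{b,0}=0$. We need only $w_{r,1}(1)>0$, but we shall prove the
whole set of inequalities
\begin{eqnarray}\label{pos}
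w_{b,h}(\lambda)>0,\qquad b\geq1,\quad 1\leq h\leq d,\quad \lambda>0,
\end{eqnarray}
because these functions obey a system of integral equations with positive
kernels and positive sources.

Consider first $\lambda=0$. An argument of $g_{b+h}/g_b$ is
\begin{eqnarray}\label{arg}
\int_{b/d}^{(b+h)/d}{\rm Im}\,\psi(\nu+t)\,dt,\qquad \psi=\Gamma'/\Gamma .
\end{eqnarray}
The integrand equals $\sum_{k\geq0}{\rm Im}\,\nu/|\nu+t+k|^2$ and is
positive. For $h=d$ the integral is $\arg(\nu+b/d)<\pi$, because
$\int_0^1\psi(y+t)\,dt$ is the principal logarithm of $y$. Thus
$w_{b,h}(0)>0$ for $1\leq h\leq d$.

Next, differentiation in $\lambda$ gives
\begin{eqnarray}\label{ode}
w_{b,h}'=w_{b,h+1}+w_{b+1,h-1},\qquad h\geq1 .
\end{eqnarray}
For $h=d$ the term $w_{b,d+1}$ lies outside the set (\ref{pos}). To eliminate
it we multiply the second equality in Eq.(\ref{rec}) by $\overline{u_b}$ and
take imaginary parts:
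\begin{eqnarray}
b\,w_{b,d}+\lambda w_{b,d+1}=\epsilon\,|u_b|^2+\lambda w_{b,1},
\qquad \epsilon=d\,{\rm Im}\,\nu>0 .
\end{eqnarray}
Together with Eq.(\ref{ode}) this gives
\begin{eqnarray}
(\lambda^bw_{b,d})'=\epsilon\lambda^{b-1}|u_b|^2
+\lambda^b(w_{b,1}+w_{b+1,d-1}).
\end{eqnarray}
On integrating we obtain, for $\lambda>0$ and $1\leq h<d$,
\begin{eqnarray}
w_{b,h}(\lambda)&=&w_{b,h}(0)+\int_0^\lambda(w_{b,h+1}+w_{b+1,h-1})\,dt,
\label{V1}\\
w_{b,d}(\lambda)&=&\frac{\epsilon}{\lambda^b}\int_0^\lambda t^{b-1}|u_b|^2dt
+\int_0^\lambda\frac{t^b}{\lambda^b}(w_{b,1}+w_{b+1,d-1})\,dt.\label{V2}
\end{eqnarray}
In both equations the first term on the right is strictly positive. Let
\begin{eqnarray}
M(\lambda)=\sup_{b\geq1,\ 1\leq h\leq d}2^{-b}\max\{-w_{b,h}(\lambda),0\}.
\end{eqnarray}
This function is measurable, and it is locally bounded by the polynomial
growth of $u_b$. Eqs.(\ref{V1}) and (\ref{V2}) imply
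$M(\lambda)\leq3\int_0^\lambda M(t)\,dt$, so $M=0$ by Gronwall's inequality.
The last integrals in Eqs.(\ref{V1}) and (\ref{V2}) are therefore
nonnegative, and Eq.(\ref{pos}) follows.

In particular $u_r(1;\nu)\neq0$ and ${\rm Im}\,(u_{r+1}/u_r)>0$ for
${\rm Im}\,\nu>0$. By conjugation $u_r(1;\nu)$ has no zeros in the lower
half-plane either. In view of Eq.(\ref{R}) this proves (A).

For $r=2$ the $u_b$ are Kummer functions, and the argument reduces to the
Green identity of classical Weyl--Titchmarsh theory. For general $r$,
Eq.(\ref{rec}) is a differential equation of order $r$, and the system
(\ref{V1}), (\ref{V2}) takes the place of that identity.

We can now enlarge the set of sequences for which Eq.(\ref{Mom}) is solvable.

\medskip\noindent
(B) {\em Let $s=1$, $r\geq2$, $p\geq1$. For all real
$(\alpha,\beta)\neq(0,0)$ with $\beta\geq0$ and $\alpha+\beta\geq0$, the
numbers $\rho(n)^\alpha(n!)^\beta$ are the moments of a probability density
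on $(0,\infty)$.}
\medskip

The passage from Bernstein functions to such moment sequences is due to
Bertoin and Yor \cite{BY}, Berg \cite{Berg}, and Hirsch and Yor \cite{HY}. We
give the short version needed here. By (A), $[n]$ is the value at $y=n$ of
the complete Bernstein function $\Phi(y+p-1)$. Such a function has an
exponential representation (Theorem 6.10 of \cite{SSV}):
\begin{eqnarray}\label{exp}
\ln\frac{\Phi(y+p-1)}{\Phi(p)}=\int_0^\infty
\left(\frac1{1+t}-\frac1{y+t}\right)\eta(t)\,dt,\quad 0\leq\eta\leq1 .
\end{eqnarray}
For $\eta=1$ the integral is $\ln y$. Our $\eta$ is not almost everywhere
constant, since $\Phi(y+p-1)$ is nonconstant and positive at $y=0$, and so is
not a multiple of a power of $y$. Hence $\theta=\alpha\eta+\beta$ is bounded,
nonnegative and not almost everywhere zero. Its Laplace transform
$\hat\theta(v)$ is positive, decreasing and $O(1/v)$. We insert
$1/(y+t)=\int_0^\infty e^{-(y+t)v}dv$ in Eq.(\ref{exp}) and sum over
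$y=1,\ldots,n$. The result is
\begin{eqnarray}\label{LK}
\ln\left(\rho(n)^\alpha(n!)^\beta\right)&=&n\alpha\ln\Phi(p)\nonumber\\
&&+\int_0^\infty\left(e^{-nv}-1+n(1-e^{-v})\right)
\frac{\hat\theta(v)\,dv}{e^v-1}.
\end{eqnarray}
The measure $\hat\theta(v)dv/(e^v-1)$ integrates $\min(1,v^2)$. Thus
Eq.(\ref{LK}) is the L\'evy--Khintchine formula for $\ln\mathbb{E}\,e^{nY}$,
where $Y$ is infinitely divisible and its L\'evy measure is the reflection of
this measure onto the negative axis (Theorem 25.17 of \cite{Sato}). That
measure is infinite and absolutely continuous, so $Y$ has a density (Theorem
27.7 of \cite{Sato}). The density of $e^Y$ is the one asserted in (B).

Eqs.(\ref{Phi}) and (\ref{exp}) also show that
\begin{eqnarray}\label{lin}
nd<[n]\leq n\kappa\quad(n\geq1),\qquad \kappa=\Phi(p).
\end{eqnarray}
For $\alpha+\beta>0$ each sequence in (B) therefore defines CS on the whole
complex plane, and these resolve unity. The states of \cite{BPS} correspond
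to $(\alpha,\beta)=(1,0)$. The choice $(-1,2)$ replaces $f$ by $1/f$ and
gives their duals in the sense of \cite{ART}.

We turn to the photon number distribution
$|\langle n|z\rangle|^2=x^n/(\rho(n)\mathcal{N}(x))$. It is called
{\em classical} if it is a mixture of Poisson distributions. In that case no
photon counting experiment on the mode can tell $|z\rangle$ from a mixture of
standard CS. Put
\begin{eqnarray}
c_n=\frac{n!}{\rho(n)} .
\end{eqnarray}
The identity $|\langle n|z\rangle|^2=\int e^{-I}I^n\,d\mu(I)/n!$ says that
$c_nx^n$ is the $n$-th moment of $\mathcal{N}(x)e^{-I}d\mu(I)$. So for
$z\neq0$ the distribution is classical if and only if $c_n$ is a Stieltjes
moment sequence, which is the criterion of \cite{Simon}. It amounts to
infinitely many determinant inequalities and is much stronger than
super-Poissonian statistics.

\medskip\noindent
(C) {\em Let $r\geq s\geq1$, $p\geq0$ and $z\neq0$. The photon number
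distribution of $|z\rangle$ is classical if and only if $s=1$, $r\geq2$ and
$p\geq1$.}
\medskip

Sufficiency is the case $(\alpha,\beta)=(-1,1)$ of (B). For necessity suppose
that $c_n=\mathbb{E}\,U^n$ for a random variable $U\geq0$. If $s\geq2$,
Eq.(\ref{growth}) gives $c_n^{1/n}\to0$, whereas H\"older's inequality gives
$c_n^{1/n}\geq c_1>0$. If $s=1$ and $p=0$, then $c_1=1$ and $c_2=2/(r+1)$.
For $r\geq2$ the variance of $U$ would be negative. For $r=1$ we would have
$U=1$, although $c_3=6/5$.

There remain the ordinary Bell numbers, $r=s=1$, with $p\geq1$. Here
$\rho(n)=D(n)$, where
\begin{eqnarray}
D(\nu)=\sum_{k=1}^\infty\pi_kk^\nu,\qquad
\pi_k=\frac{k^p}{e\,k!\,B_{1,1}(p)} .
\end{eqnarray}
Let $K$ be independent of $U$ and take the value $k$ with probability
$\pi_k$. Then $KU$ has the moments $n!$, which determine the exponential
distribution. Hence $D(\nu)\,\mathbb{E}\,U^\nu=\Gamma(1+\nu)$, and $D$ has no
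zeros for ${\rm Re}\,\nu>0$. We show that this is impossible, using the
Jensen function of the theory of almost periodic functions \cite{JT}.

Let $G$ be the compact group of completely multiplicative functions $\chi(k)$
of modulus one. It is a product of circles, one for each prime. Set
$D_\chi(\nu)=\sum_k\pi_k\chi(k)k^\nu$. By Kronecker's theorem the functions
$k^{it}$, $t\in\mathbb{R}$, are dense in $G$. So every $D_\chi$ is a locally
uniform limit of vertical translates of $D$. It is not identically zero, as
it tends to $\pi_1$ for $\nu\to-\infty$. By Hurwitz's theorem it has no zeros
for ${\rm Re}\,\nu>0$. There $\ln|D_\chi(\nu)|$ is jointly continuous and
harmonic in $\nu$, so the Haar average
\begin{eqnarray}
J(\nu)=\int_G\ln|D_\chi(\nu)|\,d\chi
\end{eqnarray}
is harmonic. It is also invariant under $\nu\to\nu+it$, and is thus an affine
function of $\tau={\rm Re}\,\nu>0$.

Now multiply the values of $\chi$ at all odd primes by a common factor
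$\zeta$. For $|\zeta|=1$ this preserves the Haar measure. The sum
$D_\chi(\tau)$ becomes a holomorphic function of $\zeta$ in the unit disc,
continuous up to the boundary. Its value at $\zeta=0$ is $F(\chi(2)2^\tau)$,
where $F(y)=\sum_{j\geq0}\pi_{2^j}y^j$. The sub-mean value inequality in
$\zeta$, followed by Jensen's formula, gives
\begin{eqnarray}\label{Jen}
J(\tau)\geq\int_0^{2\pi}\ln|F(2^\tau e^{i\varphi})|\,\frac{d\varphi}{2\pi}
=\ln\pi_1+\sum_l\ln^+\frac{2^\tau}{|y_l|},
\end{eqnarray}
where the $y_l$ are the zeros of $F$. Since $F$ is a transcendental entire
function of order zero, it has infinitely many zeros. The right side of
Eq.(\ref{Jen}) then grows faster than any affine function of $\tau$. This
contradiction completes the proof of (C).

The same argument applies with $(n!)^2$ and $\Gamma(1+\nu)^2$ in place of
$n!$ and $\Gamma(1+\nu)$, since $(n!)^2$ satisfies Carleman's condition on
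the half-axis. Thus for $r=s=1$, $p\geq1$ the dual states have no resolution
of unity, and the restriction $r\geq2$ in (A) and (B) is necessary.

We next consider the quantities plotted in \cite{BPS}. With
$\bar n=\langle N\rangle=x\mathcal{N}'/\mathcal{N}$, the Mandel parameter is
\begin{eqnarray}\label{Q}
Q(x)=\frac{(\Delta N)^2}{\bar n}-1=\frac{x\bar n'}{\bar n}-1
=x\left(\ln\frac{\mathcal{N}'}{\mathcal{N}}\right)' .
\end{eqnarray}
The quadratures are $X=(a+a^\dag)/\sqrt2$ and $P=(a-a^\dag)/(i\sqrt2)$. A
phase of $z$ only rotates them, so from now on $z>0$. The momentum is
squeezed if $(\Delta P)^2<1/2$, and $(\Delta X)^2>1/2$ then follows from the
uncertainty relation.

\medskip\noindent
(D) {\em Every triple $r,s,p$ falls under one of three cases.}

(i) {\em If $s=1$, and $p\geq1$ or $r=1$, then $Q>0$ and $(\Delta P)^2<1/2$
for all $x>0$.}

(ii) {\em If $s=1$, $r\geq2$ and $p=0$, there are numbers $0<x_1\leq x_2$
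such that $Q$ has the sign of $x-x_1$, and $1/2-(\Delta P)^2$ has the sign of
$x-x_2$, for all $x>0$.}

(iii) {\em If $s\geq2$, then $\liminf_{x\to\infty}Q\leq1/s-1$, and there are
arbitrarily large $x$ with $Q<0$ and $(\Delta P)^2>1/2$.}
\medskip

For real $z$ we have $\langle P\rangle=0$ and
$(\Delta P)^2=1/2+\bar n-\langle a^2\rangle$. From Eq.(\ref{CS}),
\begin{eqnarray}\label{P}
\frac12-(\Delta P)^2=\frac{x}{\mathcal{N}(x)}\sum_{n=0}^\infty
\delta_n\frac{x^n}{n!},\qquad \delta_n=\sqrt{c_nc_{n+2}}-c_{n+1}.
\end{eqnarray}
The Cauchy--Schwarz inequality gives
$\langle a^2\rangle\leq\langle(a^\dag)^2a^2\rangle^{1/2}
=\sqrt{\bar n(\bar n+Q)}\leq\bar n+Q/2$, that is,
\begin{eqnarray}\label{PQ}
\frac12-(\Delta P)^2\leq\frac Q2 .
\end{eqnarray}
For (i) it is therefore enough that the $\delta_n$ be nonnegative and not all
zero. If $r\geq2$ and $p\geq1$, the $c_n$ are moments of a density by (B), so
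all $\delta_n>0$. If $r=1$, we use the inequality \cite{BC,AKK}
\begin{eqnarray}
B_{1,1}(m)B_{1,1}(m+2)\leq\frac{m+2}{m+1}\,B_{1,1}(m+1)^2,\qquad m\geq0,
\end{eqnarray}
with $m=n+p$. It gives $\delta_n>0$ for $p\geq1$ and $\delta_n\geq0$ for
$p=0$. In the latter case $\delta_1=\sqrt{6/5}-1>0$.

For (ii) put $\phi_n=B_{r,1}(n+1)/B_{r,1}(n)$ and
$q_n=c_{n+1}/c_n=(n+1)/\phi_n$. The numbers $\delta_n$ and $q_{n+1}-q_n$ both
have the sign of
\begin{eqnarray}
e_n=(n+2)\phi_n-(n+1)\phi_{n+1}.
\end{eqnarray}
By (A), $\phi_n=\Phi(n)$ for $n\geq1$, while $\phi_0=1<\Phi(0)$. So the
sequence $\phi_0,\phi_1,\ldots$ is concave, and
\begin{eqnarray}
e_{n+1}-e_n=-(n+2)(\phi_{n+2}-2\phi_{n+1}+\phi_n)\geq0 .
\end{eqnarray}
We have $e_0=1-r<0$, and we claim that $e_n$ is eventually positive.
Eq.(\ref{Dob}) gives the generating function
\begin{eqnarray}\label{egf}
\sum_{n=0}^\infty\frac{t^n}{c_n}=\exp\left((1-td)^{-1/d}-1\right),
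\end{eqnarray}
with radius of convergence $1/d$. If all $e_n\leq0$, then $q_n$ is
nonincreasing, and its limit is this radius. Then $c_n\geq d^{-n}$, so the
function (\ref{egf}) is at most $1/(1-td)$ on $(0,1/d)$. This is false near
$t=1/d$, which proves the claim.

Let $m$ be the first index with $\delta_m>0$. Then $\delta_0<0$,
$\delta_n\leq0$ for $n<m$, and $\delta_n>0$ for $n\geq m$. Consequently
$x^{-m}\sum_n\delta_nx^n/n!$ increases strictly from $-\infty$ to $+\infty$.
By Eq.(\ref{P}) its zero is the required $x_2$.

The function $Q$ is negative for small $x>0$, because $c_2<c_1^2$. By
Eq.(\ref{PQ}) it is nonnegative at $x_2$ and positive beyond. So it has a
zero in $(0,x_2]$, and only uniqueness remains. Let $x_1$ be any positive
zero of $Q$ and put $t=\mathcal{N}'(x_1)/\mathcal{N}(x_1)$. By Eq.(\ref{Q})
the function
\begin{eqnarray}\label{Desc}
\mathcal{N}'(x)-t\mathcal{N}(x)=\sum_{n=0}^\infty c_n(q_n-t)\frac{x^n}{n!}
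\end{eqnarray}
has a multiple zero at $x_1$. Since $q_n$ first falls and then rises, the
coefficients change sign at most twice, and two changes must follow the
pattern $+,-,+$. By Descartes' rule for power series (\cite{Polya}, Part V,
Chapter 1), the number of positive zeros, counted with multiplicity, is at
most the number of sign changes. So there are two changes, the zero $x_1$ is
exactly double, and the function (\ref{Desc}) is positive at every other
$x>0$. Thus $x_1$ is the strict global minimum of $\mathcal{N}'/\mathcal{N}$
on $(0,\infty)$. It is therefore unique, and (ii) is proved.

For (iii) suppose that $1+Q\geq\gamma>1/s$ for all large $x$. Integrating
$x\bar n'/\bar n\geq\gamma$ shows that $\bar n$, and hence $\ln\mathcal{N}$,
eventually exceeds a positive multiple of $x^\gamma$. This is impossible for
a function of order at most $1/s$. The assertion about $P$ follows from
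Eq.(\ref{PQ}), and (D) is proved.

In the classical case $s=1$, $r\geq2$, $p\geq1$ the fluctuations can be
bounded uniformly in the amplitude. We include the metric factor
$\omega=\bar n'=(\Delta N)^2/x$ and the signal-to-quantum noise ratio
$\sigma=\langle X\rangle^2/(\Delta X)^2$, which equal $1$ and $4x$ in the
standard CS. With $[0]=0$, Eq.(\ref{CS}) gives $\langle[N]\rangle=x$ and
$\langle N[N]\rangle=x(\bar n+1)$. The covariance of $N$ and $[N]$ is thus
$x$. By (A) the sequence $[n]-nd$, $n\geq0$, is nondecreasing and
nonconstant, so its covariance with $N$ is positive. This means that
$(\Delta N)^2<x/d$. Eq.(\ref{lin}) gives $x\leq\kappa\bar n$, and with (D) we
arrive at
\begin{eqnarray}\label{chain}
\frac x\kappa\leq\bar n<(\Delta N)^2<\frac xd .
\end{eqnarray}
Moreover $\langle X\rangle^2\leq2\bar n$ and $(\Delta X)^2>1/2$, so
$\sigma<4\bar n$. For the principal family $p=1$ of \cite{BPS} we have
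$\kappa=r+1$. Eqs.(\ref{PQ}) and (\ref{chain}) then give, for every $r\geq2$
and every $x>0$,
\begin{eqnarray}
&&0<Q<\frac2{r-1},\qquad 0<\frac12-(\Delta P)^2<\frac1{r-1},\\
&&\frac1{r+1}<\omega<\frac1{r-1},\qquad \sigma<\frac{4x}{r-1}.
\end{eqnarray}
In particular bunching and squeezing tend to zero as $r\to\infty$, uniformly
in $z$.

The squeezing has a simple origin. Take $(\alpha,\beta)=(-1/2,1/2)$ in (B),
so that $\sqrt{c_n}=\int v^nV(v)\,dv$ for a probability density $V$. By
Eq.(\ref{lin}), $V$ is supported in $[0,1/\sqrt d\,]$. Hence
\begin{eqnarray}\label{line}
|z\rangle=\mathcal{N}^{-1/2}(x)\int_0^{1/\sqrt d}e^{xv^2/2}\,
|vz\rangle_c\,V(v)\,dv .
\end{eqnarray}
This is a superposition of standard CS along a segment with nonnegative
amplitudes, the mechanism of squeezing described by Janszky and Vinogradov
\cite{JV}. Normal ordering of $e^{tP}$ in Eq.(\ref{line}) gives
\begin{eqnarray}
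\langle e^{tP}\rangle=\frac{e^{t^2/4}}{\mathcal{N}(x)}\int\!\!\int
e^{xvv'}\cos\frac{tz(v-v')}{\sqrt2}\,V(v)V(v')\,dv\,dv' .
\end{eqnarray}
Without the cosine the double integral equals $\mathcal{N}(x)$. Therefore
$\langle e^{tP}\rangle<e^{t^2/4}$ for every real $t\neq0$: the whole moment
generating function of $P$ lies below that of the vacuum. These states are
thus nonclassical, but by (C) their nonclassicality disappears on averaging
over the phase. Their super-Poissonian statistics is not a sign of it.

In conclusion, we have shown that consecutive generalized Bell numbers
$B_{r,1}(n)$, $r\geq2$, have a complete Bernstein function as their ratio, a
property which the ordinary Bell numbers lack. It yields a two-parameter
family of CS resolving unity, and it decides which of the sequences
$B_{r,s}(n+p)$ give classical photon statistics and which give bunching and
squeezing at every amplitude. Since Eq.(\ref{pos}) holds for all $\lambda>0$,
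statements (A) and (B) carry over to the polynomials
$\sum_kS_{r,1}(n,k)\lambda^k$, with $1+R$ replaced by
$\lambda+\lambda u_{r+1}/u_r$. For $s\geq2$ we have shown that the photon
statistics is nonclassical at every $z\neq0$, but the sign of $Q$ at each
individual amplitude remains to be determined.

\end{document}
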